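\documentclass[11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tc}{\textsc{Terminal Cyclability}}
\newcommand{\SDP}{\textsc{Spanning Disjoint Paths}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\cl}{\mathsf{cl}}

\title{The Exponent of Terminal Cyclability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Tc{} asks for a cycle through a prescribed set $R$ of vertices in an $n$-vertex graph. Bentert, Cavallaro, and Wiederrecht solved it in time $n^{2^{\poly(b)}}$, where $b$ is the bidimensionality of $R$, and asked whether it is fixed-parameter tractable in $b$. We give an algorithm with running time $f(b)\cdot n^{\OO(b^2)}$ and prove that the problem is $\mathsf{W}[1]$-hard. Our reduction encodes $K$ binary constraints with bidimensionality $\OO(\sqrt K)$, so it accounts for the quadratic exponent.

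The algorithm extends to \SDP{}. This proves a conjecture of Thilikos and Wiederrecht and lifts the complexity dichotomy for red-minor-closed classes from one cycle to any fixed number of paths.
\end{abstract}

\section{Introduction}
Finding a cycle through prescribed vertices is easy when there are few of them. When every vertex is prescribed, it is the \textsc{Hamiltonian Cycle} problem, which is \textsf{NP}-complete even in planar graphs~\cite{GJT}. What separates the two situations is the way the prescribed vertices are spread over the graph.

An \emph{annotated graph} is a pair $(G,R)$ with a set $R\subseteq V(G)$ of \emph{red} vertices, and \Tc{} asks for an \emph{$R$-cycle}, a cycle containing $R$. A \emph{red-minor} is a minor in which a vertex may be red only if its branch set meets $R$. The \emph{bidimensionality} of $(G,R)$ is the largest $b$ such that the all-red $(b\times b)$-grid is a red-minor.

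Bentert, Cavallaro, and Wiederrecht~\cite{BCW} proved that \Tc{} can be solved in time $n^{2^{\poly(b)}}$, where $n=|G|$. It follows that the problem is tractable on a red-minor-closed class that misses some annotated planar graph, and \textsf{NP}-complete on every other such class. They left three questions open. Can the exponent be improved? Can it be made constant? Does the dichotomy hold for several paths? We answer all three.

\paragraph{Our results.}
All functions named $f$ or $g$ in the following theorems are computable, and we assume $b\ge1$.

\begin{theorem}\label{thm:alg}
\Tc{} can be solved in time $f(b)\cdot n^{\OO(b^2)}$.
\end{theorem}

The Exponential Time Hypothesis has recently been refuted (see~\cite{MIT}). Our quantitative lower bound therefore uses the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}. It is equivalent to the assertion that, for every $\varepsilon>0$, 3-SAT on formulas of size $s$ cannot be solved in time $2^{\OO(s^{1-\varepsilon})}$~\cite{MIT}.

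\begin{theorem}\label{thm:hard}
There is a polynomial-time reduction that maps a binary constraint satisfaction problem (CSP) with $K$ constraints to an instance of \Tc{} of bidimensionality $\OO(\sqrt K)$. Consequently:
\begin{enumerate}
\item \Tc{} is $\mathsf{W}[1]$-hard parameterized by $b$;
\item an $f(b)\cdot n^{o(b^2)}$-time algorithm would solve every binary CSP with $K$ constraints and domain size $N$ in time $g(K)\cdot N^{o(K)}$;
\item under SH, there is no $2^{\poly(b)}\cdot n^{\OO(b^{2-\varepsilon})}$-time algorithm for any $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Thus the exponent $b^2$ is optimal unless the exponent of exhaustive search for binary CSPs can be improved by more than a constant factor. Note that (iii) restricts the factor in front of the polynomial, and that the function $f$ we obtain in Theorem~\ref{thm:alg} is larger than $2^{\poly(b)}$.

In \SDP{} we are also given $k$ pairs of \emph{terminals}, and we ask for disjoint paths that link the pairs and together contain $R$. Thilikos and Wiederrecht~\cite{TW} conjectured that this problem is in \textsf{XP} parameterized by $b$ and $k$.

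\begin{theorem}\label{thm:sdp}
\SDP{} can be solved in time $f(b,k)\cdot n^{g(b)\log(k+1)}$. Hence, for every fixed $k\geq1$, it is solvable in polynomial time on a red-minor-closed class that misses some annotated planar graph, and \textsf{NP}-complete on every other red-minor-closed class.
\end{theorem}

\subsection{Related work}
Thilikos and Wiederrecht~\cite{TW} determined the red-minor-closed classes on which irrelevant vertices reduce \SDP{} to bounded treewidth. They also constructed instances of bounded bidimensionality and treewidth $\Theta(\log n)$ without irrelevant vertices.

We take two ideas from~\cite{BCW}. One is to stop deleting irrelevant vertices at logarithmic treewidth. The other is that a cycle can be rerouted along three parallel paths, which forces exponential branching. The latter goes back to Gahlawat, Rathod, and Zehavi~\cite{GRZ}. Several intermediate bounds in~\cite{BCW} already have the form $\poly(b)\log n+2^{\poly(b)}$, but their polynomial losses multiply. Their rerouting also does not preserve the connections of several paths.

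Our reduction uses a recursion reminiscent of Bing's crooked chains~\cite{Bing}. Hickingbotham, Illingworth, Mohar, and Wood~\cite{HIMW} showed that chords of a circle with a sparse crossing pattern can form a graph of large treewidth, and we exploit the same phenomenon. The passage from 3-SAT to CSPs with few constraints is due to Marx~\cite{Marx}; we use the version with Bene\v{s} networks of Curticapean, D\"oring, Neuen, and Wang~\cite{CDNW}.

\subsection{Our methods}
\paragraph{Decay instead of vitality.}
The structure theorem of Gorsky, Protopapas, and Wiederrecht~\cite{GPW} draws most of the graph in a surface and confines the red vertices to vortices. We measure distances from the vortices that contain red vertices. Euler's formula shows that the number of pieces of a suitable solution reaching distance $j$ decays exponentially in $j$ (Section~\ref{sec:decay}). For a cycle, the rate of decay is an absolute constant. Apices and the other vortices cost only an additive term.

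We then cut the surface down to $\OO(b^2)$ handles and $\OO(b^2)$ red vortices (Section~\ref{sec:irr}). Each of them contributes $\OO(\log n)$ to the treewidth. For several paths we need a new rerouting lemma (Section~\ref{sec:reroute}), which exploits the bounded depth of the vortices.

\paragraph{Two ways to transmit a bit.}
Far from the red vertices the graph is planar, so it seems that information cannot cross there. However, a bit can travel \emph{along} a path of the solution, as information about connectivity. It can also travel \emph{across} paths, which push one another aside. These two kinds of signals can cross. In Section~\ref{sec:hard} we alternate between them so as to carry $\log N$ bits along a single face with $\poly(N)$ vertices. One face then represents one variable of a CSP.

\section{Preliminaries}
We treat \Tc{} as the case $k=1$ of \SDP{}. It is easy if $|R|\le2$, and otherwise we replace one red vertex by two non-adjacent twins and make them the terminals. Let $T$ be the set of terminals. We may take $b\geq1$ to be any bound on the bidimensionality of $(G-T,R\setminus T)$, and the least one can be computed~\cite[Section~6]{BCW}. A quantity is \emph{bounded} if it is at most a computable function of $b$ and $k$. A vertex outside $R\cup T$ is \emph{irrelevant} if deleting it preserves the answer.

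\subsection{Linkages and brambles}
A \emph{linkage} is a set of disjoint paths, and its \emph{pattern} is the set of pairs of ends. It is \emph{vital} if it spans the graph and no other linkage has its pattern.

An \emph{$X$-system} is a family of internally disjoint paths with ends in $X$ and non-empty interiors avoiding $X$, such that each vertex of $X$ is an end of at most two paths. Its pattern is the multiset of pairs of ends. A vertex outside $X$ is \emph{$X$-irrelevant} if deleting it preserves the set of patterns of $X$-systems.

\begin{proposition}[\cite{RS13,RS21}; see \cite{CGKTW} for explicit bounds]\label{p:link}\leavevmode
\begin{enumerate}
\item A graph with a vital linkage of at most $p$ paths has treewidth at most $\ell(p)$, for a computable function $\ell$.
\item Every graph whose treewidth is sufficiently large in terms of $|X|$ has an $X$-irrelevant vertex.
\item $X$-irrelevance can be tested in fixed-parameter time with parameter $|X|$.
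\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{GHR}]\label{p:protect}
For every $p$ there is a computable $t$ with the following property. Suppose that a vertex $v$ of a plane graph lies inside $t$ disjoint nested cycles, and that a linkage of at most $p$ paths has no end inside the outermost one. Then some linkage with the same pattern avoids $v$.
\end{proposition}

A \emph{railed annulus} consists of disjoint concentric cycles, the \emph{circles}, and disjoint \emph{rails} that cross the circles in order and meet each in a path.

\begin{proposition}[Combing \cite{GST}]\label{p:comb}
For every $p$ there is a computable $t$ with the following property. Let a graph be partially embedded in an annulus bounded by the extreme circles of a railed annulus with $2t+1$ circles and $t$ rails. Let $L$ be a linkage of at most $p$ paths with no end in the annulus. Then there is a linkage with the same pattern that is contained in $L$ outside the annulus, and that uses only the rails in the closed annulus spanned by the three middle circles.
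\end{proposition}

A \emph{bramble} is a family of pairwise touching connected subgraphs, and its \emph{order} is the least size of a set meeting them all. In every tree-decomposition, some bag meets all members of a bramble~\cite{ST}. We often use the following consequence.
\begin{itemize}
\item[$(\ast)$] If $P_1,\dots,P_s$ and $Q_1,\dots,Q_s$ are two families of disjoint connected subgraphs and every $P_i$ meets every $Q_j$, then the treewidth is at least $s/2-1$.
\end{itemize}
Indeed, the sets $P_i\cup Q_i$ form a bramble, and each vertex lies in at most two of them.

\subsection{Surfaces}
Surfaces are compact and connected, \emph{genus} means Euler genus, and boundary components are called \emph{cuffs}. A grid or wall drawn in a surface is \emph{flat} if its perimeter bounds a disc containing it.

\begin{proposition}\label{p:surf}
Let a graph be drawn in a surface of genus $g$.
\begin{enumerate}
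\item For every rooted spanning tree there is a tree-decomposition in which each bag is the union of at most $2g+3$ paths of the tree starting at the root~\cite{Epp,DMW}.
\item If the graph is a grid or wall, then all but $\OO(g)$ members of any family of pairwise non-adjacent subgrids or subwalls are flat~\cite{Tho}.
\end{enumerate}
\end{proposition}

A curve is \emph{normal} if it meets the graph only in vertices, and its \emph{length} is the number of these. A simple closed curve is \emph{essential} if it bounds no disc. A simple arc with ends on cuffs is \emph{essential} if it cuts off no disc. A drawing is \emph{$\theta$-dense} if all essential normal curves and arcs have length at least $\theta$.

\begin{proposition}[Robertson and Seymour \cite{RS7,RS12}; see \cite{GHR} for computability]\label{p:route}
Let $\Sigma$ have positive genus or at least three cuffs. Let $H$ be a graph drawn in $\Sigma$ that meets the cuffs in a set $Y$ of vertices. There is a $\theta$, depending only on $\Sigma$ and the size of $H$, for which the following holds. Let $M$ be a $\theta$-dense graph in $\Sigma$ with $Y\subseteq V(M)$. Suppose that every cuff meeting $Y$ is surrounded by $|Y|$ disjoint cycles of $M$, and that its vertices in $Y$ are joined to the outermost one by disjoint paths. Then $M$ has a model of $H$ in which the branch set of each $y\in Y$ contains $y$.
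\end{proposition}

In the language of~\cite{RS12}, density provides a respectful tangle in which the cuffs are far apart, and the paths make $Y$ free on each cuff. The theorem is stated there for forests. As usual, the edges of $H$ are obtained by adding the ends of far-apart edges of $M$ to $Y$.

\subsection{Renditions}
Given $\tau$, the standard approximation algorithm for treewidth~\cite{RS13} runs in time $2^{\OO(\tau)}\poly(n)$. It returns a tree-decomposition of width $\OO(\tau)$, or a set $S$ of size $\OO(\tau)$ such that after deleting any $\tau$ vertices some component contains more than half of $S$. In the second case we call a connected subgraph \emph{big} if it contains more than half of $S$. The big subgraphs form a bramble of order more than $\tau$.

A \emph{rendition} of a graph $G'$ of \emph{depth} $d$ consists of a graph $M$ drawn in a surface $\Sigma$ and one \emph{vortex} for each cuff, as follows.
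\begin{itemize}
\item The vertices of $M$ are \emph{nodes} and \emph{cell vertices}. Cell vertices are pairwise non-adjacent and have degree at most three. The drawing meets the cuffs only in nodes.
\item The vortices are disjoint graphs. A vortex meets $M$ in the nodes $x_1,\dots,x_r$ of its cuff, listed in order. It has a path-decomposition $(B_1,\dots,B_r)$ of adhesion at most $d$ with $x_i\in B_i$. We write $\partial B_i=\{x_i\}\cup(B_i\cap(B_{i-1}\cup B_{i+1}))$.
\item $G'$ arises from the union $G^\circ$ of $M$ and the vortices by replacing each cell vertex by a graph, its \emph{cell}. The cell has the same neighbours as the cell vertex, and one of its components is adjacent to all of them.
\end{itemize}
Thus $G^\circ$ is a minor of $G'$, and linkages in $M$ lift to $G'$. When a node on a cuff is deleted from $G'$, we keep it in $M$ as an isolated placeholder.

The rendition is \emph{blank} if all red vertices lie in vortices and are not nodes. It is \emph{central} if no cell and no set $B_i\setminus\partial B_i$ contains a big subgraph. A cuff is \emph{red} if its vortex contains a red vertex, and \emph{blank} otherwise.

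\begin{proposition}[Gorsky, Protopapas, and Wiederrecht \cite{GPW}]\label{p:struct}
If $\tau$ exceeds a suitable bounded number, then in time $2^{\OO(\tau)}\poly(n)$ one can find a set $A\supseteq T$ of bounded size with the following property. The big component of $G-A$ either has no red vertex, or has a blank central rendition whose genus, depth, and number of cuffs are bounded in terms of $b$ alone.
\end{proposition}

This is their local structure theorem, applied in $G-T$ to a mesh controlled by $S$. The outcome of a red $K_{(b+1)^2}$-minor is excluded by the choice of $b$. The path-decompositions of the vortices come from~\cite{RS9}. A cell with no component adjacent to all its nodes is split into cells with fewer nodes.

\section{Rerouting a bundle}\label{sec:reroute}
Let $L$ be a linkage in a graph that is partially drawn in a rectangle. Let $P_1,\dots,P_m$, with $m\ge3$, be disjoint subpaths of $L$ running from the top to the bottom of the rectangle, numbered from left to right. They are the \emph{columns} of a \emph{bundle} if each triple $P_i,P_{i+1},P_{i+2}$ has three disjoint \emph{rungs}. A rung is a $P_i$-$P_{i+2}$-path in the rectangle that meets $L$ only in its ends and in one subpath of $P_{i+1}$.

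A \emph{shortcut} is a linkage in the union of $L$ and the rungs such that
\begin{itemize}
\item it has the pattern of $L$ and contains all of $L$ outside the columns, and
\item it omits all edges of some subpath of a column that joins two rungs of one triple.
\end{itemize}

The parts of $L$ outside the columns are called \emph{connectors}. The bundle is \emph{$d$-narrow} if, for every interval of columns, all but at most $2d$ of their top ends are joined to each other in pairs by connectors, and the same holds for their bottom ends.

\begin{lemma}\label{l:reroute}\leavevmode
\begin{enumerate}
\item A bundle has a shortcut if two consecutive columns lie on the same path of $L$.
\item For every $d\ge1$ there is a computable $\mu(d)$ such that every $d$-narrow bundle with at least $\mu(d)$ columns has a shortcut.
\end{enumerate}
\end{lemma}

For a single path, (i) is the rerouting lemma of~\cite{BCW}.

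\begin{proof}
To \emph{switch} two consecutive columns, delete their parts between two rungs, and use these rungs to join the two top ends and the two bottom ends.

(i) By symmetry, the columns are the first two of a triple, which we call $P_1,P_2,P_3$. If their path traverses them in the same direction, switching them reverses a subpath and gives a shortcut.

Otherwise, switching splits off a cycle that contains exactly one of the two new connections. Hence one of these connections lies in a different component from $P_3$, and one of the two components is the cycle. By symmetry, let it be the top connection. Exchanging ends between this connection and $P_3$ merges the cycle into a path without changing the pattern. The result joins the tops of $P_2$ and $P_3$, the top of $P_1$ to the bottom of $P_3$, and the bottoms of $P_1$ and $P_2$. The three rungs, in this order, realise these connections.

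(ii) View each path of $L$ as a sequence of columns. A \emph{traversal} of an interval $I$ is a segment of such a sequence that starts on one side of $I$, ends on the other, and has all its other terms in $I$. Let $r(I)$ be the number of traversals. Narrowness of the interval to the left of $I$ gives $r(I)\le4d$. A traversal of $I$ contains a traversal of each subinterval, so $r$ does not decrease when $I$ shrinks. Also, at most $4d$ columns are first or last in their sequence.

Put $N=16d^2+4$. If $m$ is large, there is an interval $J$ of length $(2d+1)N^{4d+1}$ without a first or last column. Divide it into $N$ equal blocks. As long as some block has a larger value of $r$ than $J$, replace $J$ by that block and divide again. This happens at most $4d$ times. In the end every block has more than $2d$ columns and as many traversals as $J$. So each traversal of $J$ traverses each block exactly once, and the blocks have no other traversals.

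A path that enters $J$, reaches a block other than the first or last, and leaves on the side it came from would give an extra traversal of the first or last block. Hence all columns of the inner blocks lie on traversals of $J$. Orient these traversals from left to right. Each of them visits the columns of an inner block before those of any block at least two places further right, since otherwise it would traverse a block in between three times.

By narrowness, every inner block has two columns whose top ends are joined by a connector. These are oriented in opposite directions. So every inner block has two \emph{consecutive} columns with opposite directions, and by (i) we may assume that they lie on different paths of $L$. There are fewer than $8d^2$ pairs of traversals, so the same pair occurs in this way in two non-adjacent inner blocks.

Switch the columns in both blocks. As the directions are opposite, each switch exchanges the tails of the two oriented traversals. Both traversals meet the two switches in the same order, so the net effect is to exchange their middle parts. This is a shortcut.
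\end{proof}

\section{Solutions thin out}\label{sec:decay}
Throughout this section, $A\supseteq T$ has bounded size, and the big component of $G-A$ has a blank rendition as in Proposition~\ref{p:struct}. Let $g$ be its genus, $d$ its depth, and $h\geq1$ its number of red cuffs. Put $\mu=3$ if $k=1$, and $\mu=\mu(d+1)$ otherwise.

\subsection{Layers}
Close each cuff with a disc, its \emph{cap}, to obtain a surface $\widehat\Sigma$. Let $M^+$ be $M$ together with the cuffs, regarded as cycles through their nodes. We assign \emph{levels} to the faces and vertices of $M^+$. The red caps have level $0$. A vertex has the least level of an incident face. Every other face has level one more than the least level of an incident vertex.

Fix $w$ and a point $x$ in a face of level greater than $w$. For $i\in[w]$, remove from $\widehat\Sigma$ the closures of all faces of level at most $i$, and let $\Phi_i$ be the component containing $x$. Its boundary $D_i$ is the $i$th \emph{layer}.

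\begin{lemma}\label{l:layers}
The layers are disjoint subgraphs of $M^+$ of minimum degree at least two, and $\cl(\Phi_{i+1})\subseteq\Phi_i$. Each layer has at most $g+h$ components. If a cycle of a layer bounds a disc in $\Sigma$, then this disc contains $x$.
\end{lemma}

\begin{proof}
A vertex of $D_i$ is incident with a face of level at most $i$ and with a face in $\Phi_i$. So it has level exactly $i$ and positive even degree in $D_i$. This gives the first sentence.

Each edge of $D_i$ has $\Phi_i$ on one side. The face on its other side is joined to a red cap by a curve that passes only through vertices of level less than $i$, and thus avoids $D_i$. So every region of $\widehat\Sigma-D_i$ other than $\Phi_i$ contains a red cap. This proves the last sentence. It also shows that there are at most $h+1$ regions. By Euler's formula, $D_i$ has at most $g+h$ independent cycles, and each component contains one.
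\end{proof}

A layer is \emph{free} if it avoids all cuffs. The \emph{position} of a cuff is the largest $i$ such that it meets $\cl(\Phi_i)$, or $0$ if there is none. For a bounded number $\lambda$ to be chosen below, call $j$ \emph{remote} if $\lambda<j<w-\lambda$ and $j$ differs from the position of every cuff by at least $\lambda+2$. All but boundedly many indices are remote.

The levels on one cuff differ by at most one. So if $j$ is remote, then $D_{j-\lambda},\dots,D_{j+\lambda}$ are free, and every cuff lies in $\Phi_{j+\lambda}$ or avoids $\cl(\Phi_{j-\lambda})$.

\subsection{A cheapest solution}
Let $L$ be a solution. Its \emph{trace} consists of the edges of $M$ that correspond to edges of $L$. A vertex of $M$ is \emph{dirty} if it, or a vertex of its cell, is joined to $A$ by an edge of $L$. The neighbours of such a cell vertex are dirty too. There are at most $8|A|$ dirty vertices.

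If $L$ passes twice through a cell whose vertex is not dirty, the two passages share a node and can be replaced by one. We always do this. Then any rerouting of the trace that avoids the dirty vertices lifts to $G$.

The \emph{cost} of $L$ is the number of edges of the trace outside the free layers, plus the number of edges of $L$ in vortices. From now on $L$ has minimum cost.

Split the trace at the nodes on cuffs and at the dirty vertices, and call the resulting paths \emph{pieces}. All but boundedly many pieces have both ends on cuffs. Such a piece is \emph{red} if an end lies on a red cuff, and \emph{blank} otherwise. We regard these pieces as disjoint arcs by pulling common ends slightly apart.

A \emph{link} is a maximal subpath of $L$ in a vortex, possibly a single node. By the path-decomposition, at most $2d+2$ links join a given arc of a cuff to its complement.

We \emph{mark} the point $x$, the dirty vertices, and the ends on cuffs of those links whose other end is joined to $A$ in $L$. Boundedly many points are marked. A closed disc in $\Sigma$ is \emph{clean} if it has no marked point. By Lemma~\ref{l:layers}, a clean disc contains no cycle of a layer. This has the following consequence.
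\begin{itemize}
\item[$(\dagger)$] In a clean disc, no path of a free layer has both ends on one piece of that disc and is otherwise disjoint from the trace.
\end{itemize}
Indeed, we could substitute this path for the subpath of the piece between its ends. That subpath is not contained in the layer, so the cost would drop.

\begin{lemma}\label{l:cap}
Suppose that a piece $P$ cuts off a clean disc $U$, and that a free layer $D_i$ separates a vertex of $P$ from the cuff containing its ends. Then another piece in $U$ meets $D_i$.
\end{lemma}

\begin{proof}
The interior of $U$ is connected and has points on both sides of $D_i$, so it meets an edge of $D_i$. Extend this edge within $D_i$ in both directions. Since $U$ contains no cycle of $D_i$, we obtain a path through $U$ with distinct ends on $P$. Apply $(\dagger)$.
\end{proof}

Pieces are \emph{parallel} if they run from top to bottom in a clean rectangle whose top and bottom are arcs of cuffs, and whose other two sides are the first and last of the pieces.

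\begin{lemma}\label{l:cross}
Suppose that the middle one of $2m-1$ parallel pieces meets $2r-1$ free layers. Then there are $m$ consecutive ones among them, and $r$ paths in distinct layers that cross the rectangle between the first and the last of these $m$.
\end{lemma}

\begin{proof}
Every component of a layer contains a cycle, so none is contained in the rectangle. Hence each of the layers contains a path in the rectangle from the middle piece to the left or right side. At least $r$ of these paths go to the same side.
\end{proof}

We first show that vortices without red vertices cannot sustain many long pieces.

\begin{lemma}\label{l:blank}
There is a bounded $\lambda$ such that, for every remote $j$, only boundedly many blank pieces meet $D_j$.
\end{lemma}

\begin{proof}
Let $s=2\ell(2d+2)+4$ and $\lambda=4s$. A blank piece meeting $D_j$ has an end outside $\cl(\Phi_{j-\lambda})$ or inside $\Phi_{j+\lambda}$. The two cases are symmetric. So suppose that very many pieces are of the first kind; they meet all of $D_{j-\lambda},\dots,D_j$.

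Disjoint arcs in a surface with boundedly many marked points fall into boundedly many isotopy classes. Hence either $2s-1$ of these pieces are parallel, or one of them cuts off a clean disc. In the latter case, repeated use of Lemma~\ref{l:cap} gives $2s-1$ nested pieces that all meet $D_{j-\lambda},\dots,D_{j-2s+2}$. In both cases, Lemma~\ref{l:cross} gives a clean rectangle, with top and bottom on blank cuffs, in which $s$ pieces are crossed by $s$ paths from distinct free layers.

Let $L'$ consist of all pieces in this rectangle and the links that join their ends to one another. It is a linkage of at most $2d+2$ paths and has no red vertex. Let $F$ be the part of the free layers in the rectangle, without the components that avoid $L'$. Partition $F$ into connected subgraphs, each containing exactly one component of $F\cap L'$, and contract these in $L'\cup F$.

In the resulting graph $L'$ is spanning, and each of its edges contributes to the cost. Any other linkage with the same pattern would omit one of these edges and lift to a cheaper solution. So $L'$ is vital, and the treewidth is at most $\ell(2d+2)$. But each contracted subgraph lies in one layer and meets one piece. Hence $(\ast)$ still applies and gives treewidth at least $s/2-1$, a contradiction.
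\end{proof}

\subsection{Exponential decay}
\begin{lemma}\label{l:decay}
There are bounded numbers $c_0,c_1$ and an absolute constant $C$ with the following property. If $w\geq C\mu\log n+c_0$, then at most $c_1$ components of $L-A-R$ contain a node or meet a cell in $\Phi_w$.
\end{lemma}

\begin{proof}
Let $m_j\le n$ be the number of red pieces that meet $D_j$. This number does not increase with $j$. We claim that there is a bounded $c$ such that, whenever $j-5,\dots,j$ are all remote,
\begin{equation}\label{e:decay}
m_j\le5\mu\,(m_{j-5}-m_j)+c.
\end{equation}

Assume $m_j>0$, and cut $\Sigma$ along the $m_j$ red pieces that meet $D_j$. Each piece gives two \emph{sides} of the resulting regions. Call a region \emph{occupied} if it contains a marked point, or some other piece that meets one of $D_{j-5},\dots,D_{j-1}$. By Lemma~\ref{l:blank}, the number $\nu$ of occupied regions exceeds $m_{j-5}-m_j$ by at most a bounded amount. By Lemma~\ref{l:cap}, every disc with only one side is occupied. Call an unoccupied disc with two sides a \emph{strip}.

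If $s(U)$ is the number of sides of a region $U$, then
\[\sum_U\bigl(s(U)/2-\chi(U)\bigr)=-\chi(\Sigma).\]
The summand is $-1/2$ for a disc with one side, $0$ for a disc with two sides, and at least $s(U)/6$ for every other region. So the regions of the last kind have at most $3\nu+6|\chi(\Sigma)|$ sides in total. Occupied discs with at most two sides contribute at most $2\nu$ more.

The strips arrange the $m_j$ pieces into maximal sequences of parallel pieces. No sequence closes up, since the region containing $x$ is occupied. Each sequence ends in two sides that do not belong to strips. So there are at most $(5\nu+6|\chi(\Sigma)|)/2$ sequences, and \eqref{e:decay} follows if none has $2\mu-1$ pieces.

Suppose that one does. Its middle piece meets the five layers $D_{j-5},\dots,D_{j-1}$. Lemma~\ref{l:cross} gives $\mu$ consecutive pieces crossed by three paths from distinct layers. As strips are unoccupied, these paths meet no other piece. For three consecutive pieces, take a minimal subpath from the first to the third in each of the three paths. By $(\dagger)$, it meets the second piece in a subpath. So the $\mu$ pieces form a bundle.

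This bundle is $(d+1)$-narrow. Every other piece in its rectangle avoids the crossing paths, so it has both ends on the top or both on the bottom. Consider an interval of columns and the arc spanned by their top ends. Starting from one of these ends, $L$ alternates between links and such pieces. It arrives at another of these ends unless it uses one of the at most $2d+2$ links that leave the arc. The same holds at the bottom.

Lemma~\ref{l:reroute} now gives a shortcut, by (i) if $k=1$ and by (ii) otherwise. The shortcut adds only edges of free layers. It omits a path between two different layers, and this path has an edge in no layer. So the cost drops, a contradiction. This proves \eqref{e:decay}.

Inequality \eqref{e:decay} says that $m_j-c\le\frac{5\mu}{5\mu+1}(m_{j-5}-c)$. Since only boundedly many indices are not remote, some remote $j\le w$ has $m_j\le c+1$. By Lemma~\ref{l:blank}, only boundedly many pieces of any kind meet $D_j$.

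Finally, consider a component of $L-A-R$ that visits $\Phi_w$. Either one of its ends is joined to $A$ in $L$, or it reaches a red vortex and therefore meets $D_j$. In both cases there are only boundedly many such components.
\end{proof}

\section{Finding an irrelevant vertex}\label{sec:irr}
Put $q=(b+1)^2$. We first make the surface small, then find a wall far from the red cuffs, and finally find an irrelevant vertex in that wall.

\subsection{Cutting the surface down to size}
\begin{lemma}\label{l:small}
In Proposition~\ref{p:struct} we may require the rendition to have genus at most $2q$ and fewer than $q$ red cuffs.
\end{lemma}

\begin{proof}
Choose $N$ large in terms of $q$, and then $\theta$ large in terms of $N$ and the initial genus and number of cuffs. We apply two operations while the conclusion fails and the big component has a red vertex. Each adds boundedly many vertices to $A$, after which we restrict the rendition to the new big component. To \emph{delete} a cell vertex means to add its neighbours to $A$. By centrality, its cell then lies outside the big component.

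\emph{Cutting.} Suppose that there is an essential normal curve or arc of length less than $\theta$. One can be found by shortest-path computations in the vertex-face incidence graph. Delete its vertices. If it is an arc, also delete the adhesion set of the vortex at each of its ends. Cut $\Sigma$ along it, and cap the new boundary components if it was closed. Keep the part that carries the big component.

The parts of the old vortices along a new cuff are now disjoint, so their path-decompositions can be concatenated without increasing the depth. The rendition stays blank and central. Twice the genus plus the number of cuffs decreases.

\emph{Discolouring.} Suppose that the drawing is $\theta$-dense. Then each cuff is surrounded by $N$ disjoint cycles, such that each vertex of the outermost one, $C$, is joined to the cuff by a normal curve of length at most $N+1$. These \emph{collars} are disjoint for different cuffs.

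Suppose that, for some red cuff, fewer than $q$ vertices of $G^\circ$ separate the red vertices of its vortex from $C$. Delete them. If the new big component contains no red vertex of this vortex, then the number of red cuffs drops. Otherwise the big component avoids $C$. It then has a rendition in a disc, obtained by capping the collar, and we are done.

Only boundedly many operations can be performed. Suppose that neither applies and the conclusion still fails. By density and Menger's theorem, each collar is crossed by $\theta$ disjoint paths. So it contains a railed annulus with $2q$ circles and $q$ rails, whose circles we number starting from the cuff.

For a red cuff, there are $q$ disjoint paths in $G^\circ$ from red vertices of its vortex to $C$. Consider the vortex together with the part of the collar up to the $q$th circle. A set of fewer than $q$ vertices misses one of these paths, one of the first $q$ circles, and one rail. So this subgraph contains $q$ disjoint \emph{red paths} from red vertices to the last vertices of the rails on the $q$th circle. Shorten them to end at their first vertices on that circle.

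We need these ends to lie on distinct rails. For this we apply the preceding argument with the $q$th circle replaced by its intersections with the rails, using one further inner circle; increasing $N$ provides it. Thus the red paths end on distinct rails and are otherwise strictly inside the collar.

At every red cuff, remove the part of the collar containing the interiors of the red paths, and make the chosen circle a new cuff. The new drawing is $(\theta-2N-2)$-dense. The outer circles and the rails supply the hypothesis of Proposition~\ref{p:route} for any $q$ ends of red paths.

If there are at least $q$ red cuffs, draw the $((b+1)\times(b+1))$-grid in the surface and join its $q$ vertices to ends of red paths on $q$ different cuffs. If the genus exceeds $2q$, then the surface has $q$ handles. Draw the grid in a disc, and use one handle per vertex to join it to the end of a red path on a single red cuff. In both cases, Proposition~\ref{p:route} and the red paths give an all-red $((b+1)\times(b+1))$-grid as a red-minor, a contradiction.
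\end{proof}

\subsection{A distant wall}
\begin{lemma}\label{l:wall}
Take a rendition as in Lemma~\ref{l:small} with a red cuff, and let $r$ be bounded. There are a bounded $c_2$ and an absolute constant $C'$ with the following property. If $\tau\ge C'qw+c_2$, then we can find a flat $r$-wall of $M$ whose disc avoids the cuffs and contains only vertices of level greater than $w$.
\end{lemma}

\begin{proof}
Map each big subgraph of $G-A$ to a connected subgraph of $M^+$, by replacing cells by cell vertices and each vertex of a bag $B_i$ by $x_i$. The images form a bramble $\mathcal B$. Give the nodes on cuffs weight $2d+1$ and all other vertices weight $3$.

Suppose that a set meets all members of $\mathcal B$. Replace its cell vertices by their neighbours and each $x_i$ by $\partial B_i$, and add $A$. By centrality, the resulting set meets all big subgraphs. So the original set has weight more than $\tau-|A|$.

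Add to $M^+$ a vertex in each face, adjacent to the incident vertices. Add a root adjacent to the vertices in the red caps. This graph has genus at most $g+2h\le4q$. A vertex or face of level $i$ has distance at most $2i+2$ from the root.

Let $t$ be a large bounded number. Contract each component of the subgraph induced by the vertices at distance more than $2(w+t)+2$, and call these components \emph{clusters}. Apply Proposition~\ref{p:surf}(i) to a breadth-first search tree of the result. Each bag consists of at most $8q+3$ paths. Each path has at most $2(w+t)+4$ vertices, at most one cluster, and at most three nodes of any one cuff.

Some bag meets all members of $\mathcal B$. Apart from its clusters, its weight is $\OO(qw)$ plus a bounded term. Put $p=t(3q)^t$. For large $C'$ and $c_2$, the members of $\mathcal B$ that meet some single cluster $K$ form a bramble of order at least $2p$.

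We claim that the vertices of level greater than $w$ induce a subgraph of $M^+$ of treewidth at least $t/2-1$. This is clear if the members that stay above level $w$ form a bramble of order at least $p$. Otherwise the remaining members do, and Menger's theorem gives $p$ disjoint paths from $K$ to vertices of level at most $w$. Define the layers $D_{w+1},\dots,D_{w+t}$ from a point next to $K$. Each path meets each layer before it reaches level $w$. By Lemma~\ref{l:layers}, each layer has at most $3q$ components. So there are $t$ paths and one component from each layer such that all these paths meet all these components. Now $(\ast)$ proves the claim.

By the grid theorem~\cite{RS5}, we can find a large wall above level $w$. By Proposition~\ref{p:surf}(ii), it has many flat subwalls with disjoint discs, and one of these discs contains no cap. Its perimeter separates its interior from the red caps, so all its vertices have level greater than $w$. Removing the perimeter gives the required wall.
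\end{proof}

\subsection{One vertex for all solutions}
\begin{lemma}\label{l:irr}
Let $w$ be as in Lemma~\ref{l:decay}. For a sufficiently large bounded $r$, the wall of Lemma~\ref{l:wall} contains an irrelevant vertex, and we can find one in fixed-parameter time.
\end{lemma}

\begin{proof}
In the wall, choose $8|A|+1$ disjoint nested railed annuli that surround a large central subwall. Let each have the size required by Proposition~\ref{p:comb} for $c_1$ paths.

For the $i$th annulus, let $\Delta_i$ be the closed disc bounded by its middle circle. Let $X_i$ consist of $A$ and the nodes incident with the edges along which the rails leave $\Delta_i$. Let $G_i$ be the subgraph of $G$ induced by $X_i$ and all nodes and cells in $\Delta_i$. Then $X_i$ has bounded size, and $G_i-X_i$ has no red vertex.

\emph{Some node $v$ of the central subwall is $X_i$-irrelevant in $G_i$ for every $i$.} For each $i$ and each pattern realised in $G_i$, fix one $X_i$-system with that pattern. Define its trace and dirty vertices as before, with $X_i$ in the role of $A$. The number of these systems, and the total number of their dirty vertices, are bounded independently of the size of the central subwall. So some node $v$ of the central subwall lies inside many nested cycles that enclose none of these dirty vertices. After removing its dirty vertices, the trace of each system is a linkage of bounded size in a plane graph. By Proposition~\ref{p:protect}, it can be rerouted to avoid $v$. We find such a node by Proposition~\ref{p:link}(iii).

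\emph{The node $v$ is irrelevant.} Suppose that there is a solution. Choose $x$ in a face inside the wall, so that the disc of the wall lies in $\Phi_w$, and let $L$ be a solution of minimum cost. By Lemma~\ref{l:decay}, at most $c_1$ components of $L-A-R$ visit this disc.

One of the annuli, say the $i$th, contains no dirty vertex of $L$, and hence no end of these components. Apply Proposition~\ref{p:comb} to them. We obtain a solution that enters $G_i$ only through $X_i$. Its paths through $G_i-X_i$ form an $X_i$-system. Replacing this system by one in $G_i-v$ with the same pattern gives a solution that avoids $v$.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:sdp}]
Choose $w$ by Lemma~\ref{l:decay}, then $r$ by Lemma~\ref{l:irr}, and then $\tau$ by Lemma~\ref{l:wall}. We use the a priori bounds on $|A|$ and the rendition, so these numbers can be fixed in advance. We have
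\[\tau=\OO(b^2\mu\log n)+f(b,k),\]
where $\mu=3$ for $k=1$, and $\mu$ is bounded in terms of $b$ alone in general.

Run the approximation algorithm for treewidth. If it returns a set $S$, apply Lemma~\ref{l:small}. If the big component $G'$ of $G-A$ has a red vertex, Lemmas~\ref{l:wall} and~\ref{l:irr} give an irrelevant vertex. Otherwise $G'$ has treewidth at least $\tau-|A|$. Proposition~\ref{p:link} then gives an $A$-irrelevant vertex of $G[A\cup V(G')]$, and this vertex is irrelevant. Delete the irrelevant vertex and repeat. After time $2^{\OO(\tau)}\poly(n)$ we have an equivalent instance with a tree-decomposition of width $\OO(\tau)$.

Let the terminal pairs be $s_i,t_i$. For each $i$, add a red vertex adjacent to $t_i$ and $s_{i+1}$, with indices modulo $k$. Label the vertices of $G$ by elements of $[k]$, giving $s_i$ and $t_i$ the label $i$. A solution corresponds to a labelling together with a cycle through all red vertices that uses edges of $G$ only between equal labels.

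The dynamic program of~\cite[Section~7]{BCW}, which is based on~\cite{BCKN}, finds a cycle through all red vertices in time single-exponential in the width. We run it with a separate table for each labelling of a bag, allow only edges between equal labels, and take the union over labels when a vertex is forgotten. These operations preserve its representative families. The running time is $(k+1)^{\OO(\tau)}\poly(n)$, which gives both claimed bounds.

For the dichotomy, note that every annotated planar graph is a red-minor of an all-red grid. So a red-minor-closed class that misses one has bounded bidimensionality. On all annotated planar graphs the problem is \textsf{NP}-complete for $k=1$~\cite{GJT,TW}, and further pairs can be added as isolated edges.
\end{proof}

\section{One variable on one face}\label{sec:hard}
Consider a binary CSP with $K$ constraints. By adding forbidden values, we may assume that the domain is $\{0,1\}^r$. We may also assume that every constraint forbids some pair and that every variable occurs in a constraint. So there are at most $2K$ variables. We draw each variable in its own rectangle, along a horizontal time axis.

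\subsection{A crooked itinerary}
There are $4r$ \emph{tracks}, each of which is \emph{up} or \emph{down} at any time. Track $i$ has three kinds of events. At a \emph{landing} $\mathsf d_i$ it goes down, at a \emph{take-off} $\mathsf u_i$ it goes up, and at a \emph{bounce} $\mathsf h_i$ it touches the axis and stays up. For a word $W$ of events, let $\overline W$ be its reversal with landings and take-offs exchanged. Define
\begin{equation}\label{e:word}
W[i,i]=\mathsf d_i,\qquad
W[i,j]=W[i,j-1]\;\mathsf h_j\;\overline{W[i,j-1]}\;\mathsf d_i\;W[i+1,j]\quad(i<j).
\end{equation}
The word $W[i,j]$ takes the tracks $i,\dots,j$ from up to down and has length less than $2\cdot3^{j-i}$.

A \emph{block} is the word $\overline{W[1,4r]}\;\mathsf e\;W[1,4r]$, where $\mathsf e$ is an additional event, the \emph{exit}. The itinerary of a variable has one block for each constraint containing it and each pair forbidden by that constraint. The blocks of one constraint are consecutive. At all times the tracks that are down form an initial segment of $[4r]$, and bounces occur on the lowest-numbered track that is up.

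Between two consecutive events of a track we draw a semicircle above the axis. If the track is up, this is a \emph{strand}. If the track is down and even, it is a \emph{wire}. For odd tracks that are down we draw nothing. The two feet at an event are placed side by side, in the order of time. Strands do not cross strands, and wires do not cross wires. A wire crosses a strand exactly if its time interval contains one end of the strand but not the other.

At each exit, an \emph{exit wire} goes vertically upwards. It crosses the $4r$ strands that are up at that time.

Consider an occurrence of \eqref{e:word} or of its reversal. The wires of the tracks $i,\dots,j-1$ that pass over the displayed bounce $\mathsf h_j$ have this bounce as their \emph{centre}. All other events under such a wire are on tracks smaller than $j$. The wire crosses the two strands at its centre consecutively, and we call these two crossings \emph{central}.

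\begin{lemma}\label{l:sparse}
Every strand has at most one crossing that is not central.
\end{lemma}

\begin{proof}
Call a strand \emph{incoming} for $W[i,j]$ if it begins before this word and ends in it. We prove two statements by induction on $j-i$.
\begin{enumerate}
\item If a wire that begins in $W[i,j]$ passes over the end of an incoming strand, then this end is its centre.
\item A strand with both ends in $W[i,j]$ has at most one non-central crossing.
\end{enumerate}
Both are trivial for $i=j$. Their mirror images hold for the reversed words.

For (i), the incoming strands of tracks less than $j$ are incoming for the first factor of \eqref{e:word}. The incoming strand of track $j$ ends at $\mathsf h_j$, and the wires in question have this centre by definition.

For (ii), induction covers the strands inside one of the three recursive factors. The remaining strands begin at $\mathsf h_j$ or in $\overline{W[i,j-1]}$, and end at $\mathsf d_i$ or in $W[i+1,j]$. Wires that begin before $W[i,j]$ pass over both of their ends. By (i) and its mirror image, the only wire that can cross one of them non-centrally is the one beginning at the displayed $\mathsf d_i$.

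Finally, a strand that is not inside a single copy of $W[1,4r]$ or its reversal passes over an exit. By (i) and its mirror image, the exit wire is its only non-central crossing.
\end{proof}

\subsection{The graph}
Below the axis we draw \emph{base lines}. There are two while the lowest-numbered track that is up is even, and one at all other times. The strands are attached as follows.
\begin{itemize}
\item At a bounce, the two strands are joined to each other.
\item At the take-off of an odd track, the upper base line turns upwards and becomes the strand. A landing is the mirror image.
\item At the take-off of an even track, we place a $4$-cycle with vertices $x,s,y_1,y_2$ in this order. The single base line ends in $x$, the strand starts in $s$, and the upper and lower base lines start in $y_1$ and $y_2$. A landing is the mirror image.
\end{itemize}
At each of its feet, a wire is extended downwards across the base line, which is single at these places. At the right end of the rectangle, the base line turns around and returns below everything as the \emph{logic line}.

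We join the rectangles by bands, twisted if necessary. For each constraint, one band joins the exit wires of its two variables in parallel, so that each forbidden pair has one exit wire with two ends. Further bands join the left ends of the base lines and logic lines of all variables cyclically. After capping, we have a drawing in a surface of genus $\OO(K)$.

Strands, base lines, and logic lines are called \emph{lines}. Suppose that a wire crosses $p$ lines. We replace it by vertices $z_0,\dots,z_p$. We cut the $i$th line at the crossing, creating two vertices $u_i,u_i'$, and join both to $z_{i-1}$ and $z_i$. This removes all crossings from the drawing. The edges into which the lines have been cut are called \emph{segments}.

Every segment of a base line or logic line, and the first and last segment of every strand, is subdivided by a red vertex near the axis. An $R$-cycle must use these segments. In particular, it uses one of the two perfect matchings of each $4$-cycle.

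A cycle passes a wire \emph{straight} if, for every $i$, it joins $u_i$ to $u_i'$ through $z_{i-1}$ or $z_i$. It then leaves exactly one of $z_0,\dots,z_p$ unused. So it uses at least one of the \emph{end vertices} $z_0$ and $z_p$, and either of them can be the unused one.

\begin{lemma}\label{l:rigid}
Every $R$-cycle $C$ uses all segments and passes every wire straight.
\end{lemma}

\begin{proof}
We start with a parity argument. Suppose that $C$ uses both segments of each of the first $i$ lines at some wire. The set $\{u_1,u_1',\dots,u_i,u_i',z_0,\dots,z_{i-1}\}$ is left by these $2i$ segments and by two edges to $z_i$. So $C$ uses both or neither of these two edges, and it cannot pass through $z_i$ from line $i$ to line $i+1$. The same holds from the other end of the wire. In particular, if $C$ uses all segments at a wire, then it passes that wire straight.

We now show that $C$ uses all segments at every wire that has a centre. We use induction on the track of the centre and, for a fixed centre, proceed from the innermost wire outwards.

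By Lemma~\ref{l:sparse}, every segment of a strand is its first or last segment, or is incident with a central crossing. Hence, when we consider a wire with centre $\mathsf h_j$, all segments of all strands of smaller tracks are known to be used. So are those of the base lines. This covers all lines at the wire except the two central ones, say lines $i$ and $i+1$.

Let $u_i$ and $u_{i+1}$ be the vertices on the side of the bounce. The wires between them and the bounce have the same centre and are passed straight. So $C$ contains a path from $u_i$ through the bounce to $u_{i+1}$. Follow $C$ from $u_i$ into the wire. By parity, it cannot move to line $i-1$ or line $i+2$. It cannot reach $u_{i+1}$, as it would close up without visiting the other red vertices. So it leaves along the segment at $u_i'$ or $u_{i+1}'$. The same holds when we start from $u_{i+1}$, and so both of these segments are used. This completes the induction.

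It follows that all segments are used, and the parity argument applies to every wire.
\end{proof}

We define the \emph{bit} of a take-off of an even track to be $1$ if the edge $xs$ of its $4$-cycle is used. The bit of a landing is $1$ if $xs$ is \emph{not} used.

\begin{lemma}\label{l:bits}
Choose a perfect matching in each $4$-cycle and a straight passage through each wire. The result is a single cycle if and only if the bit of every take-off of an even track equals the bit of the next landing of that track.
\end{lemma}

\begin{proof}
The time intervals from such a take-off to the next landing are nested or disjoint. Consider one of them, and assume inductively that the bits agree in all intervals nested inside it.

The lines in this interval then form three paths between the two $4$-cycles. The strands of the track join the two copies of $s$. The upper base line and the strands of the next smaller track join the two copies of $y_1$. The lower base line, with everything nested inside, joins the two copies of $y_2$.

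If the bits differ, both $4$-cycles use the same matching, and two of the three paths close up into a separate cycle. If the bits agree, the three paths merge into one path between the two copies of $x$.
\end{proof}

\subsection{Adding the logic}
Encode $a\in\{0,1\}^r$ as $\hat a=(a_1,1-a_1,\dots,a_r,1-a_r)$. For a block, let $y\in\{0,1\}^{2r}$ list the bits of the first take-offs of the even tracks in that block. We impose the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item For each wire from a landing to a take-off: if the bit of the landing is $1$, then the end vertex there is unused; if the end vertex at the take-off is used, then the bit of the take-off is $1$.
\item In the first block of each variable, $y_{2i-1}=1$ or $y_{2i}=1$ for every $i\in[r]$.
\item Suppose that a block belongs to a forbidden pair in which its variable has the value $a$. If $y\ge\hat a$ in all coordinates, then the end vertex of the exit wire in this block is unused.
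\end{enumerate}

\begin{lemma}\label{l:correct}
There is an $R$-cycle satisfying (C1)--(C3) if and only if the CSP is satisfiable.
\end{lemma}

\begin{proof}
Consider such a cycle. By Lemmas~\ref{l:rigid} and~\ref{l:bits} and condition (C1), the bits of a track never decrease over time. By (C2), each variable has a value $a$ with $y\ge\hat a$ in its first block, and hence in all its blocks. If two of these values formed a forbidden pair, then (C3) would leave both end vertices of its exit wire unused. This contradicts Lemma~\ref{l:rigid}.

Conversely, take a satisfying assignment. For a variable with value $a$, give every landing and take-off of its $i$th even track the bit $\hat a_i$. In each wire between a landing and a take-off, leave the end vertex at the landing unused if the bit is $1$, and the other end vertex otherwise. Distinct codes are incomparable, so (C3) restricts at most one end of each exit wire. Leave that end unused. By Lemma~\ref{l:bits}, we obtain an $R$-cycle.
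\end{proof}

It remains to enforce the conditions. They are clauses about the use of edges that are accessible from below the base lines: the edges $xy_2$, and edges at the end vertices of wires.

Garey, Johnson, and Tarjan~\cite{GJT} give planar gadgets of constant size that have the following effects when all their vertices must be visited. An \emph{exclusive-or line} between two edges forces exactly one of them to be used. An \emph{or-gadget} on three edges of a face forces at least one of them to be used. Exclusive-or lines may cross one another. They may also cross an edge that must be used: double that edge and attach one half of the line to each copy.

Split each clause (C3) into a chain of clauses with three literals, using auxiliary variables, in the order in which the take-offs occur. Represent auxiliary variables and occurrences of literals by doubled edges on the logic line. Tie them together with exclusive-or lines, add an or-gadget for each clause, and colour all new vertices red.

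The first take-offs in a block occur in decreasing order of tracks, so only $\OO(1)$ exclusive-or lines are present at any time. Hence there is an absolute constant $c$ with the following property. Every red vertex is joined to the face at the bottom of its rectangle by a curve that meets the graph in at most $c$ points.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There are at most $2K\cdot4^r$ blocks, each with $\OO(3^{4r})$ events, and each wire crosses $\OO(r)$ lines. So the construction takes polynomial time. It is correct by Lemma~\ref{l:correct}.

Suppose that the resulting annotated graph has an all-red $(\rho\times\rho)$-grid as a red-minor. Contracting the branch sets draws this grid in our surface. If $\rho$ is large, it contains $\Omega(\rho^2)$ pairwise non-adjacent subgrids of side $2c+5$. By Proposition~\ref{p:surf}(ii), all but $\OO(K)$ of them are flat and contain none of the at most $2K$ bottom faces in their discs. In such a subgrid, the central branch set is separated from all bottom faces by more than $c$ disjoint cycles, so it has no red vertex. Hence $\rho^2=\OO(K)$.

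Statement (ii) is now immediate. Statement (i) follows because $k$-\textsc{Clique} is a binary CSP with $\binom k2$ constraints.

For (iii), we recall the argument of~\cite{Marx,CDNW}. By the standard linear-size reductions, SH excludes $2^{\OO(s^{1-\varepsilon'})}$-time algorithms for 3-colouring $s$-vertex graphs of maximum degree four, for every $\varepsilon'>0$. Let $p$ be a power of two close to $s^\delta$, and split the vertices into $p$ groups of size $\OO(s/p)$. Orient the edges. By K\H{o}nig's theorem, they can be partitioned into $\OO(s/p)$ matchings from tail groups to head groups.

The Bene\v{s} network with $p$ inputs and $p$ outputs has size $\OO(p\log p)$ and routes each matching along disjoint paths. Introduce a variable for each group, holding its colouring. Introduce a variable for each vertex of the network, holding one colour for every path through it. Binary constraints copy the colour of the tail of an edge along its path and compare it with the colour of the head. This gives $K=\OO(p\log p)$ constraints over a domain of size $2^{\OO(s/p)}$.

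An algorithm with running time $2^{b^{\gamma}}n^{\OO(b^{2-\varepsilon})}$, where $\varepsilon\le1$, would now decide 3-colourability in time
\[2^{\OO(K^{\gamma/2})+\OO((s/p)\,K^{1-\varepsilon/2})}.\]
For sufficiently small $\delta>0$, this contradicts SH.
\end{proof}

\section{Conclusion}
\Tc{} can be solved with an exponent quadratic in the bidimensionality, it is $\mathsf W[1]$-hard for this parameter, and the dichotomy for red-minor-closed classes extends to \SDP{}.

Two quantitative gaps remain. First, our function $f$ inherits the bounds of the linkage and surface routing theorems. An algorithm with running time $2^{\poly(b)}n^{\OO(b^2)}$ would match Theorem~\ref{thm:hard}(iii) in both factors. Second, for $k\ge2$ our exponent depends on $\mu(d)$, which is exponential in the depth of the vortices. We do not know whether an exponent of $\OO(b^2)$ is possible for every fixed $k$.

Finally, our hard instances use $\Theta(b^2)$ handles. It would be interesting to determine the exponent on planar graphs.

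\end{document}
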